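\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem*{thmD}{Theorem~D}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{{\rm K3}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sp}{\mathrm{Sp}}
\def \x {\times}

\begin{document}

\title[Lefschetz pencils and Luttinger surgery: two blow-ups suffice]
{Lefschetz pencils inequivalent under Luttinger surgery: two blow-ups suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

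\begin{abstract}
We prove that every closed symplectic $4$-manifold, blown up at two points, admits arbitrarily many Lefschetz pencils with the same genus and number of base points, no two of which are related by fibered Luttinger surgeries. This improves a theorem of Baykur, in which the number of blow-ups grows with the number of pencils, and rational and ruled surfaces are excluded. After four blow-ups such families exist in every large genus. On rational and ruled surfaces we also rule out partial conjugations by arbitrary multitwists, including those that come from Klein bottles. Finally, we find superexponentially many inequivalent genus $2h$ fibrations with homologous fibers on $\Sigma_h\x S^2\,\#\,4\CPb$, which answers the even genus case of a question of Baykur.
\end{abstract}

\maketitle

\section{Introduction}

Donaldson's theorem \cite{Donaldson} gives every closed symplectic $4$-manifold Lefschetz pencils of arbitrarily large genus. It does not say how many there are once the genus and the number of base points are fixed. One may count them up to isomorphism, or, following Auroux \cite{Auroux2}, up to the coarser relation which also allows fibered Luttinger surgeries. This paper concerns the second count:

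\smallskip
\textit{Which symplectic $4$-manifolds carry many Lefschetz pencils, with the same genus and number of base points, that are not related by fibered Luttinger surgeries?}
\smallskip

Baykur \cite[Theorem~A]{Baykur1} proved that if $X$ is not rational or ruled, then for each $N$ some blow-up of $X$ carries $N$ such pencils. The number of blow-ups in his construction grows with $N$, so it does not give arbitrarily many pencils on any one manifold. We show that almost every nonminimal manifold already has them.

\begin{thmA}
Let $X$ be a closed nonminimal symplectic $4$-manifold with $b_2(X)\geq 3$ which is not the one-point blow-up of a symplectic $4$-manifold with torsion canonical class. For every $N$, there are $N$ Lefschetz pencils on $X$ itself, with the same genus and number of base points, no two of which are equivalent via isomorphisms and fibered Luttinger surgeries. All their vanishing cycles are nonseparating, and their monodromy groups are pairwise nonconjugate.

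In particular, this holds for $X=Y\#\,2\CPb$, where $Y$ is any closed symplectic $4$-manifold. It holds for $X=Y\#\,\CPb$ if $b_2(Y)\geq 2$ and $K_Y$ is not torsion.
\end{thmA}

The same conclusions hold after blowing up any number of base points, so also for the associated Lefschetz fibrations. As in \cite{Baykur1}, we rule out all Luttinger surgeries that carry the fiber class along, fibered or not. In this stronger form the theorem is sharp: it fails for $\K$, for $\CP\#\,\CPb$ and for $\K\,\#\,\CPb$ (Proposition~\ref{sharp}). So none of the three hypotheses can be dropped, and two blow-ups cannot be replaced by one.

With two more blow-ups we can also prescribe the genus.

\begin{thmB}
Let $Y$ be a closed symplectic $4$-manifold and let $\epsilon>0$. For every sufficiently large $g$, there are at least $g^{1/4-\epsilon}$ genus $g$ Lefschetz pencils on $Y\#\,4\CPb$, with the same number of base points and only nonseparating vanishing cycles, no two of which are equivalent via isomorphisms and fibered Luttinger surgeries.
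\end{thmB}

Nonisomorphic fibrations on a fixed manifold were found by Park and Yun \cite{PY1,PY2} on knot surgered elliptic surfaces, and nonisomorphic pencils by Baykur and Hayano \cite{BH} and by Hamada and Hayano \cite{HH}. On suitable blow-ups of rational and ruled surfaces, Baykur \cite{Baykur2} obtained pairs of pencils not related by fibered Luttinger surgeries. He distinguished them by counting reducible fibers, and suggested that there should be arbitrarily many. Recently Lee and Serv\'an \cite{LS} found infinitely many nonisomorphic pencils on ruled surfaces of negative Euler characteristic, leaving open whether these are related by fibered Luttinger surgeries. Iida \cite{Iida} used two-point blow-ups to produce integral symplectic $4$-manifolds with equal characteristic numbers that are not related by Luttinger surgeries. His manifolds have different Kodaira dimensions, so they are not diffeomorphic.

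On monodromy factorizations, a fibered Luttinger surgery conjugates a subword by a power of a Dehn twist, along a curve that the subword preserves with its orientation. Auroux \cite[Question~5]{Auroux2} asked whether partial conjugations and Hurwitz moves connect all factorizations of the boundary multitwist into nonseparating twists that have given Euler characteristic and signature. Baykur \cite[Theorem~B]{Baykur1} showed that the special partial conjugations just described do not suffice. He left open the \emph{twisted} case, where the subword reverses the curve and the surgery is along a Klein bottle \cite[Remark~4.1]{Baykur1}; see \cite{Shev,DHN} for such surgeries. We extend his Theorem~B to this case, and also allow systems of disjoint curves that the subword permutes.

\begin{thmC}
If $X$ is a rational or ruled surface with $b_2(X)\geq 3$, the pencils in Theorem~A can be chosen so that their monodromy factorizations are pairwise inequivalent via Hurwitz moves, global conjugations and partial conjugations by arbitrary multitwists. For all $N,m\geq 1$ and infinitely many $g$, the boundary multitwist in $\Gamma_g^m$ has $N$ positive factorizations along nonseparating curves which have diffeomorphic total spaces and are pairwise inequivalent in this sense.
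\end{thmC}

So far our pencils differ in their fiber classes. Our last examples do not. Baykur \cite[Remark~3.5]{Baykur1} asked whether the genus $2h$ Lefschetz fibration on $\Sigma_h\x S^2\,\#\,4\CPb$ is unique up to isomorphisms and fibered Luttinger surgeries, a question recalled in \cite{LS}. It is not.

\begin{thmD}
Let $h\geq 2$. There are at least $\max\{2,\ 2^{2h^2}/(4h+4)!\}$ genus $2h$ Lefschetz fibrations on $\Sigma_h\x S^2\,\#\,4\CPb$, all with the same fiber class, which are pairwise inequivalent via Hurwitz moves, global conjugations and partial conjugations by powers of Dehn twists, twisted or not. They blow down to pencils on $\Sigma_h\x S^2$.
\end{thmD}

The obstruction behind Theorems~A and~B is Baykur's: exceptional spheres survive Luttinger surgery, by a theorem of Welschinger \cite{Welschinger} that Ho and Li \cite{HL} had applied to minimality. What changes is the construction. In place of degree doublings, we rotate a symplectic class by rational isometries fixing the canonical class $K$, and control the divisibility of $K+F$, where $F$ is the fiber class. This is done in Section~\ref{Proof}. In Section~\ref{Partial} we prove Theorems~C and~D using two other obstructions: higher spin structures of odd order, and a binary code of relations among the vanishing cycles.

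\section{Background}\label{Background}

We fix notation and state the results we will quote. General references are \cite{GS,FM,ADK}. Our $4$-manifolds are closed, connected and oriented, and we identify $H_2(X;\Z)$ with $H^2(X;\Z)$. Blow-ups of rational or ruled surfaces are again called rational or ruled.

A \emph{Lefschetz pencil} on $X$ is a map $f\colon X\setminus B\to S^2$ modeled on $(z_1,z_2)\mapsto [z_1:z_2]$ at each point of the finite nonempty set $B$, and on $(z_1,z_2)\mapsto z_1^2+z_2^2$ at each critical point, in oriented charts. For $B=\emptyset$ one speaks of a \emph{Lefschetz fibration}. We assume that the critical values are distinct, and that fibrations are relatively minimal. All pencils and fibrations will be \emph{symplectic}: some symplectic form on $X$ is positive on the fibers. We write $F$ for the fiber class.

Let $V=\ker df$ be the vertical plane bundle, defined off finitely many points. If $\omega$ is positive on the fibers, then $TX\cong V\oplus f^*TS^2$ there, so the canonical class of $\omega$ is
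\begin{equation}\label{canonical}
K=-e(V)-2F .
\end{equation}
Thus $K$ depends only on $f$, and isomorphisms of pencils respect both $K$ and $F$. A pencil has $F^2$ base points, and its genus is given by $2g-2=(K+F)\cdot F$. Blowing up a base point adds the new exceptional class to $K$ and subtracts it from $F$, so it leaves the \emph{adjoint class} $K+F$ unchanged.

Let $\Gamma_g^m$ be the mapping class group of the genus $g$ surface $\Sigma_g^m$ with $m$ boundary components, and let $\Gamma_g=\Gamma_g^0$. For $g\geq 2$, a pencil with $m$ base points is described by a positive factorization
\[ t_{c_1}\cdots t_{c_\ell}=t_{\delta_1}\cdots t_{\delta_m} \]
of the boundary multitwist, up to Hurwitz moves and global conjugations. The $c_i$ are its vanishing cycles, and the subgroup of $\Gamma_g$ generated by the $t_{c_i}$ is its \emph{monodromy group}. If $\phi$ commutes with $\psi=t_{c_1}\cdots t_{c_s}$, the \emph{partial conjugation} by $\phi$ replaces $c_1,\ldots,c_s$ with $\phi(c_1),\ldots,\phi(c_s)$. It is enough to consider initial subwords, since cyclic permutations are Hurwitz equivalences. This operation cuts the associated fibration along the mapping torus of $\psi$ and reglues it, so it preserves the Euler characteristic $e$ and the signature $\sigma$. A \emph{multitwist} is a product of powers of Dehn twists along disjoint curves.

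A \emph{Luttinger surgery} removes a neighborhood $T^2\x D^2$ of a Lagrangian torus and reglues it so that the meridian changes by a multiple of a curve on $T^2$. The symplectic form on the complement extends over the new manifold, and another Luttinger surgery undoes the operation \cite{ADK,HL}. The surgery is \emph{fibered} if the torus is swept out by a curve $\alpha$ in the fiber over a loop in the base, and $\alpha$ is the surgery curve. The result is a symplectic pencil that agrees with the old one away from the torus, and whose factorization is a partial conjugate by a power of $t_\alpha$ \cite{Auroux2}.

Our pencils come from the following theorem.

\begin{theorem}[Donaldson \cite{Donaldson}, Auroux \cite{Auroux1}]\label{existence}
Let $(X,\omega)$ be a symplectic $4$-manifold, and let $u\in H^2(X;\Z)$ be a lift of $[\omega]$.
\begin{enumerate}[\rm (a)]
\item For all large $k$, the class $ku$ is the fiber class of a Lefschetz pencil with $\omega$-symplectic fibers.
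\item Fix a norm on $H^2(X;\R)$ and a constant $C$. For all large $k$, the same is true of every integral class $ku+w$ with $\|w\|\leq C\sqrt{k}$.
\end{enumerate}
\end{theorem}

Part (b), which is needed only for Theorem~B, is Donaldson's construction in the generality of \cite[Theorem~1.1 and Section~5]{Auroux1}. There, powers of one line bundle are replaced by any \emph{asymptotically very ample} sequence. This means that for a fixed almost complex structure $J$ and some $c_k\to\infty$, the curvatures $\Theta_k$ satisfy
\[ i\Theta_k(v,Jv)\geq c_k|v|^2,\qquad |\Theta_k^{0,2}|=O(c_k^{1/2}),\qquad |\nabla^j\Theta_k|=O(c_k)\ \text{ for each } j\geq 0. \]
Take $J$ compatible with $\omega$, any sequence $w_k$ with $\|w_k\|\leq C\sqrt k$, and harmonic representatives $\eta_k$ of $w_k$. Every $C^j$-norm of $\eta_k$ is $O(\sqrt k)$, so $\Theta_k=-2\pi i(k\omega+\eta_k)$ satisfies these conditions with $c_k=k$ for large $k$. As the sequence is arbitrary, the threshold for $k$ is uniform in $w$.

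For a symplectic canonical class $K$ on $X$, let $\E(X,K)$ be the set of classes $E$ that are represented by smoothly embedded spheres and satisfy $E^2=K\cdot E=-1$.

\begin{theorem}\label{spheres}
Let $\omega$ be any symplectic form with canonical class $K$, and let $E\in\E(X,K)$.
\begin{enumerate}[\rm (a)]
\item $E$ is represented by an embedded $\omega$-symplectic sphere \cite{Ta,LL1}, \cite[Lemma~3.5]{LL2}. Hence, for each $\omega$-tame $J$, it is represented by a union of $J$-holomorphic spheres \cite{McDuff}.
\item The symplectic sphere can be chosen disjoint from any given Lagrangian torus \cite[Theorem~1.3]{Welschinger}, \cite[Theorem~3.2]{HL}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Li \cite{Li}]\label{ruled}
If the total space of a relatively minimal Lefschetz fibration over $S^2$ of genus $g\geq 2$ satisfies $2e+3\sigma<2-2g$, then it is rational or ruled.
\end{theorem}

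Lastly, an \emph{$r$-spin structure} on $\Sigma=\Sigma_g$ is a class $\xi\in H^1(U\Sigma;\Z/r)$ which takes the value $1$ on the fiber of the unit tangent bundle $U\Sigma$. These classes form an affine space over $H^1(\Sigma;\Z/r)$, on which $\Gamma_g$ acts. For an oriented simple closed curve $a$, let $\xi(a)$ be the value of $\xi$ on the tangent lift of $a$. Reversing $a$ changes the sign of $\xi(a)$. If $a$ is the oriented boundary of a subsurface, then $\xi(a)$ is the Euler characteristic of that subsurface. Moreover
\begin{equation}\label{twist}
\xi\circ t_a^{\,n}=\xi+n\,\xi(a)\,a^*,
\end{equation}
where $a^*\in H^1(\Sigma;\Z)$ is Poincar\'e dual to $a$, with a suitable sign convention. See \cite{HJ,Salter} for these facts.

\section{Proofs of Theorems~A and~B}\label{Proof}

We start with the equivalence relation that we will obstruct. Consider triples $(X,K,F)$, where $K$ is the canonical class of some symplectic form on $X$ and $F\in H_2(X;\Z)$. Given such a triple, choose any symplectic form with canonical class $K$ and any cycle $C$ representing $F$, and perform a Luttinger surgery away from $C$. This gives a new triple $(X',K',[C])$. Call two triples \emph{surgery equivalent} if they are joined by a sequence of such moves and of orientation-preserving diffeomorphisms respecting the two classes.

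Pencils or fibrations that are equivalent via isomorphisms and fibered Luttinger surgeries have surgery equivalent triples. Indeed, one takes for $C$ a regular fiber that misses the torus. By \eqref{canonical}, this remains true if the symplectic form on the pencil is chosen anew before each surgery.

The following is a variant of the exceptional data of \cite{Baykur1}. It deals with one sphere at a time, so it also applies to rational and ruled surfaces.

\begin{lemma}\label{spectrum}
The set of integers
\[ \mathcal S(X,K,F)=\{(K+F)\cdot E \ :\ E\in\E(X,K)\} \]
depends only on the surgery equivalence class of $(X,K,F)$.
\end{lemma}

\begin{proof}
Let $(X',K',[C])$ be obtained by a surgery along $L$, and let $E\in\E(X,K)$. By Theorem~\ref{spheres}, $E$ is represented by a sphere $S$ disjoint from $L$. After a smooth isotopy, $S$ lies outside the surgery region, and so it is also a sphere of square $-1$ in $X'$. The two symplectic forms agree near $S$, so $K'\cdot S=K\cdot S=-1$. The number $C\cdot S$ is the same in both manifolds. Thus $\mathcal S(X,K,F)\subset\mathcal S(X',K',[C])$, and the inverse surgery gives the opposite inclusion.
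\end{proof}

Next we read the divisibility of the adjoint class from the monodromy. For linear systems on algebraic surfaces this relation is used in \cite{CL,Salter}, and for $r=2$ it is close to \cite{Stipsicz}. We include a proof in our setting.

\begin{lemma}\label{spin}
Let $Z\to S^2$ be a Lefschetz fibration with fiber $\Sigma$, vanishing cycles $c_1,\ldots,c_\ell$, and a section of square $-1$. Then $K+F$ is divisible by $r$ in $H^2(Z;\Z)$ if and only if some $r$-spin structure $\xi$ has $\xi(c_i)=0$ for all $i$. Consequently:
\begin{enumerate}[\rm (a)]
\item If $K+F$ is divisible by $2$, then every $c_i$ is nonseparating.
\item If every $c_i$ is nonseparating, then $K+F$ is divisible by $r$ if and only if the monodromy group fixes an $r$-spin structure.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a critical point, the vector field $z_2\partial_1-z_1\partial_2$ trivializes $V$, and we use it to extend $V$ over $Z$. This field is tangent to the circles that sweep out the thimble. So the tangent lift of $c_i$ extends to a section of the circle bundle of $V$ over the thimble of $c_i$.

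The complement $Z_0$ of a regular fiber is homotopy equivalent to $\Sigma$ with the thimbles attached. Hence the circle bundle $U$ of $V|_{Z_0}$ has first homology equal to $H_1(U\Sigma)$ modulo the tangent lifts of the $c_i$. By the Gysin sequence, $e(V)|_{Z_0}$ vanishes modulo $r$ exactly when some class in $H^1(U;\Z/r)$ is $1$ on the circle fiber, that is, exactly when $\xi$ exists.

The kernel of $H^2(Z;\Z/r)\to H^2(Z_0;\Z/r)$ is generated by $F$. By \eqref{canonical}, $\xi$ therefore exists if and only if $K+jF\equiv 0 \pmod r$ for some $j$. Evaluating on the section forces $j\equiv 1$, which proves the first claim.

For (a), a separating curve bounds a subsurface of odd Euler characteristic. For (b), by \eqref{twist} the twist along a nonseparating curve $c$ fixes $\xi$ exactly when $\xi(c)=0$.
\end{proof}

We now need fiber classes with equal numerical invariants whose adjoint classes satisfy different congruences. Write $H=H^2(X;\Z)$.

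\begin{lemma}\label{classes}
Suppose that $b_2(X)\geq 3$. Let $K,E\in H$ be such that $E\notin\Q K$ in $H\otimes\Q$, and let $\mathcal U\subset H\otimes\R$ be a nonempty open cone. For every $N$ there are classes $u_1,\ldots,u_N\in H$ lying over $\mathcal U$, and positive odd integers $r_1,\ldots,r_N$, such that whenever $k\equiv 1 \pmod{2r_1\cdots r_N}$ the classes $F_i=ku_i$ satisfy:
\begin{enumerate}[\rm (1)]
\item $F_i^2$ and $K\cdot F_i$ do not depend on $i$;
\item $K+F_i\in 2r_iH$;
\item $(K+F_j)\cdot E\notin r_i\Z$ for $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work in $H\otimes\Q$. The space $K^\perp$ has dimension at least two and is not orthogonal to $E$. Choose linearly independent integral classes $e_1,e_2\in K^\perp$ with $e_1\cdot E\neq 0$, and put
\[ A(x)=(e_1\cdot x)\,e_2-(e_2\cdot x)\,e_1,\qquad \Delta=e_1^2e_2^2-(e_1\cdot e_2)^2 . \]
The operator $A$ is skew-adjoint, $AK=0$ and $AE\neq 0$. On the span of $e_1$ and $e_2$ it has trace $0$ and determinant $\Delta$, so $A^3=-\Delta A$. For large integers $n$, the Cayley transform
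\[ R_n=(n+A)(n-A)^{-1}=1+\frac{2(nA+A^2)}{n^2+\Delta} \]
is a rational isometry fixing $K$, and $R_n\to 1$ as $n\to\infty$.

Choose a primitive integral class $v\in\mathcal U$ with $Av\cdot E=-v\cdot AE\neq 0$, and set $v_n=R_nv$. We only use large $n$ for which $n^2+\Delta$ is odd. Then $v_n\in\mathcal U$, $v_n^2=v^2$ and $K\cdot v_n=K\cdot v$. Write $v_n=\lambda_np_n$ with $p_n$ primitive integral and $\lambda_n>0$ rational. The integral class $(n^2+\Delta)v_n$ is congruent to $v$ modulo $2$, so $\lambda_n$ is a quotient of odd integers.

The numbers
\[ v_n\cdot E=v\cdot E+\frac{2(n\,Av\cdot E+A^2v\cdot E)}{n^2+\Delta} \]
form an infinite bounded set. On the other hand, a finite union of groups $\lambda\Z$ meets a bounded interval in a finite set. So we can choose $n_1,\ldots,n_N$ one after another so that
\begin{equation}\label{choice}
v_{n_j}\cdot E\notin\lambda_{n_i}\Z\qquad\text{for } i<j .
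\end{equation}

Take a large odd $M$ such that every $r_i=M\lambda_{n_i}$ is an integer, necessarily odd. Lift $p_{n_i}$ to $H$ and set $u_i=2r_ip_{n_i}-K$. Rationally $u_i=R_{n_i}(2Mv-K)$, which gives (1). This class is $2Mv_{n_i}-K$, so it lies in $\mathcal U$ when $M$ is large. Finally,
\[ K+F_j=2r_jp_{n_j}+(k-1)u_j . \]
This gives (2), and shows that $(K+F_j)\cdot E\equiv 2M\,v_{n_j}\cdot E \pmod{r_i}$. For $i<j$ the integer $M\,v_{n_j}\cdot E$ is not a multiple of $r_i$, by \eqref{choice}. Since $r_i$ is odd, (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $K$ be the canonical class of $X$, and let $E$ be the class of a symplectic exceptional sphere. If $E\in\Q K$, then $K\cdot E=E^2$ shows that $K-E$ is torsion. This is the canonical class of the blow-down, contrary to our hypothesis. So Lemma~\ref{classes} applies, with $\mathcal U$ the open cone of classes of symplectic forms that have canonical class $K$.

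Choose $k\equiv 1\pmod{2r_1\cdots r_N}$ so large that Theorem~\ref{existence}(a) gives a pencil $f_i$ with fiber class $F_i=ku_i$ for every $i$. By (1), these pencils have the same number of base points and the same genus, both of which tend to infinity with $k$. By (2) and Lemma~\ref{spin}(a), their vanishing cycles are nonseparating.

Let $i<j$. By (2), the set $\mathcal S(X,K,F_i)$ is contained in $r_i\Z$. By (3), the set $\mathcal S(X,K,F_j)$ is not. Lemma~\ref{spectrum} shows that the two triples are not surgery equivalent. Likewise, by Lemma~\ref{spin}(b), the monodromy group of $f_i$ fixes an $r_i$-spin structure and that of $f_j$ does not, so these groups are not conjugate. Blowing up base points changes neither $K+F_i$ nor $E$, so the argument applies to the blown-up pencils and fibrations as well.

For the last assertions, the proof used only that $b_2(X)\geq 3$ and that some exceptional class lies outside $\Q K$. On $Y\#\,2\CPb$ we have $b_2\geq 3$, and $E_1\notin\Q K$ because $E_1\cdot E_2=0\neq K\cdot E_2$. On $Y\#\,\CPb$ we have $E\notin\Q K$ whenever $K_Y$ is not torsion.
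\end{proof}

\begin{remark}\label{example}
For a concrete pair, take the del Pezzo surface $\CP\#\,3\CPb$, and write $(d;m_1,m_2,m_3)$ for the class of degree $d$ with multiplicities $m_i$. The very ample classes $(15;7,7,1)$ and $(15;9,3,3)$ give holomorphic pencils of genus $49$ with $126$ base points. Their adjoint classes are $(12;6,6,0)$ and $(12;8,2,2)$, so they are distinguished by $r=3$.
\end{remark}

To reach every large genus, we keep the symplectic form fixed and vary four multiplicities by amounts of order $\sqrt k$.

\begin{proof}[Proof of Theorem~B]
Let $X=Y\#\,4\CPb$. Choose a symplectic form $\omega$ on $X$ with rational class, for which the four exceptional spheres $E_i$ have equal area. After scaling, $[\omega]$ lifts to a class $u\in 8H$. Put $\mu=u\cdot E_i>0$. For $y\in\Z^4$ let
\[ G=ku-\sum y_iE_i,\qquad F=2G-K,\qquad a=\sum y_i,\qquad \beta=\sum y_i^2 . \]
The numbers $F^2$ and $K\cdot F$ depend only on $(k,a,\beta)$. A pencil with fiber class $F$ has genus $g$ given by
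\begin{equation}\label{genus}
g-1=2G^2-K\cdot G=P_a(k)-a-2\beta,
\end{equation}
where $P_a(k)=2k^2u^2-k\,K\cdot u-4k\mu a$ is divisible by $8$.

Let a large $g$ be given. Put $\beta_0=1$ if $g$ is even and $\beta_0=2$ if $g$ is odd. Choose $a\in\{0,\ldots,7\}$ with $a\equiv 1-g-2\beta_0\pmod 8$, so that $a\equiv\beta_0\pmod 2$. Let $k-1$ be the least positive integer at which $P_a$ is at least $g-1+a$, and define $\beta$ by \eqref{genus}. Then $\beta\equiv\beta_0\pmod 4$, and both $k$ and $\beta$ lie between two fixed positive multiples of $\sqrt g$.

We count the vectors $y$ with these values of $a$ and $\beta$. Put $n=4\beta-a^2$. If $a$ is odd, then $n\equiv 3\pmod 8$. If $a$ is even, then $n/4\equiv 1$ or $2\pmod 4$. In either case, Gauss's formula for sums of three squares and Siegel's class number bound \cite{Siegel} show that, for large $n$, the equation $x_1^2+x_2^2+x_3^2=n$ has at least $n^{1/2-\epsilon}$ integer solutions.

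Each solution has $x_j\equiv a\pmod 2$ for all $j$. At least half of them also satisfy $a+x_1+x_2+x_3\equiv 0\pmod 4$. For odd $a$ this holds for one of $\pm x$. For even $a$ it always holds, because $\sum x_j/2\equiv n/4\equiv a/2\pmod 2$. Each such solution gives its own integer vector
\[ y=\tfrac14\,(a+x_1+x_2+x_3,\ a+x_1-x_2-x_3,\ a-x_1+x_2-x_3,\ a-x_1-x_2+x_3) \]
with $\sum y_i=a$ and $\sum y_i^2=\beta$. We get at least $c\,g^{1/4-\epsilon/2}$ vectors, for a constant $c>0$.

All these vectors have $|y|=O(\sqrt k)$. By Theorem~\ref{existence}(b), each of them gives a genus $g$ pencil with canonical class $K$ and fiber class $F$. These pencils have equally many base points. Their vanishing cycles are nonseparating, since $K+F=2G$.

It remains to bound how many $y$ can share one set $\mathcal S(X,K,F)$. Fix an $\omega$-compatible $J$. The class $G$ is represented by a form $k\omega+\eta$ with $|\eta|=O(\sqrt k)$. Integrating over a $J$-holomorphic representative gives $2G\cdot E\geq k\,\omega(E)$ for all $E\in\E(X,K)$, once $g$ is large. By Gromov compactness, the number $q$ of classes $E\in\E(X,K)$ with $\omega(E)\leq 4\mu$ is finite. So $\mathcal S(X,K,F)$ has at most $q$ elements that are $\leq 4k\mu$, and the four numbers $2G\cdot E_i=2(k\mu+y_i)$ are among them. Hence at most $q^4$ vectors $y$ give the same set. As $q$ does not depend on $g$, Lemma~\ref{spectrum} completes the proof.
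\end{proof}

We finish the section by showing that, for surgery equivalence, each hypothesis of Theorem~A is needed.

\begin{proposition}\label{sharp}
Fix a genus and a number of base points. The triples of the pencils with these invariants form at most two surgery equivalence classes on each of $\CP$ and $\CP\#\,\CPb$, and at most one on each of $\K$ and $\K\,\#\,\CPb$.
\end{proposition}

\begin{proof}
The numbers $F^2>0$ and $K\cdot F$ are fixed. On the first two manifolds, $K^2=9$ or $8$ determines $K$ up to sign changes of the generators, and these are induced by diffeomorphisms. Since $K^\perp$ is zero or a negative line, there are at most two choices of $F$.

By \cite{Ta}, $K=0$ on $\K$ and $K=\pm E$ on $\K\,\#\,\CPb$. In the second case we may assume that $K=E$. The coefficient of $E$ in $F$ is then fixed, and so is the square $F_0^2>0$ of the component $F_0\in H_2(\K)$ of $F$. Diffeomorphisms of $\K$ act transitively on primitive classes of a given square \cite{Borcea}. So it suffices to make $F_0$ primitive by surgeries.

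A regular elliptic fiber $L\subset\K$ is Lagrangian for the real part of the holomorphic $2$-form, and its class $T$ is primitive. In the second case we blow up away from $L$. The lattice $H_2(\K)$ contains two orthogonal hyperbolic planes, one of which contains $T$. After a diffeomorphism, $F_0$ lies in the other. Then $F_0\pm T$ is primitive and has the same square as $F_0$. Since $F\cdot T=0$, we can represent $F$ by a cycle $C$ outside a Weinstein neighborhood $T^2\x D^2$ of $L$.

Let $\gamma_1,\gamma_2$ be the circle factors of $T^2$, and let $\mu_\pm$ be meridians of two parallel Lagrangian tori in $T^2\x D^2$. Perform the two Luttinger surgeries whose new meridians are $\mu_++\gamma_1$ and $\mu_--\gamma_1$. They cancel smoothly, by a twist in the direction $\gamma_1$ along $T^2$ times an arc joining the two tori. So the result is diffeomorphic to the original manifold, by a map that is the identity outside $T^2\x D^2$. Its canonical class is again $0$, respectively $E$, because the exceptional sphere is untouched.

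The torus $\mu_+\x\gamma_2$ bounds before the surgeries, and represents $\pm T$ after them. Thus the cycle $C+\mu_+\x\gamma_2$ gives a surgery equivalence from $F$ to $F\pm T$.
\end{proof}

\section{Partial conjugations and codes}\label{Partial}

Exceptional spheres cannot always be moved off a Lagrangian Klein bottle \cite[Remark~4.1]{Baykur1}, so the proof of Lemma~\ref{spectrum} does not cover twisted partial conjugations. Instead we work in the range of Theorem~\ref{ruled}. There, every partial conjugate is rational or ruled, and this constrains its homology.

\begin{lemma}\label{multitwist}
Let $W$ be a positive factorization of the boundary multitwist in $\Gamma_g^m$ along nonseparating curves, where $g\geq 2$ and $m\geq 1$. Suppose that the associated Lefschetz fibration has $2e+3\sigma<2-2g$. Let $W'$ be a partial conjugate of $W$ by a multitwist, and let $r$ be odd. If the monodromy group of $W$ fixes an $r$-spin structure, then so does that of $W'$.
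\end{lemma}

\begin{proof}
We cap off the boundary and work on the closed surface $\Sigma$. Let $W=t_{c_1}\cdots t_{c_\ell}$, let $\psi=t_{c_1}\cdots t_{c_s}$, and let $\phi=\prod t_{a_j}^{n_j}$ be the multitwist. We may assume that the $a_j$ are essential and pairwise nonisotopic, and that all $n_j\neq 0$. Since $\psi$ commutes with $\phi$, it permutes the curves $a_j$ and preserves their exponents \cite[Lemma~3.17]{FM}.

Let $\xi$ be the given $r$-spin structure, so that $\xi(c_i)=0$ for all $i$. Then $\xi_1=\xi\circ\phi^{-1}$ vanishes on $\phi(c_1),\ldots,\phi(c_s)$, and \eqref{twist} gives
\[ \xi_1-\xi=-\sum_j n_j\,\xi(a_j)\,a_j^* . \]
Consider one $\psi$-orbit of curves $a_j$, and recall that $\psi$ fixes $\xi$. If a power of $\psi$ reverses these curves, then $\xi(a_j)=-\xi(a_j)$. As $r$ is odd, the orbit contributes zero. Otherwise the curves can be oriented so that $\psi$ permutes them as oriented curves. Then $n_j\,\xi(a_j)$ is constant on the orbit, and the sum of the $a_j^*$ over the orbit is $\psi$-invariant. Hence $\xi_1-\xi$ is the reduction of a $\psi$-invariant \emph{integral} class $w\in H^1(\Sigma;\Z)$.

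Let $Z=Z_1\cup_M Z_2$ be the Lefschetz fibration of $W'$. Here $Z_1$ has vanishing cycles $\phi(c_1),\ldots,\phi(c_s)$, the piece $Z_2$ has the remaining ones, and $M$ is the mapping torus of $\psi$. By Theorem~\ref{ruled}, $Z$ is rational or ruled. So $b^+(Z)=1$ and $H^2(Z;\Z)$ is torsion-free. Since $m\geq 1$, there is a section $S$.

By the Wang sequence, $w$ extends to a class $\widehat w\in H^1(M;\Z)$. After adding a class pulled back from the base circle, we may assume that $\widehat w$ vanishes on $S\cap M$. Let $T\in H^2(Z;\Z)$ be its Mayer--Vietoris coboundary. Up to sign, $T$ is the class of a surface in $M$ dual to $\widehat w$. Therefore
\[ T\cdot T=T\cdot F=T\cdot S=0 . \]
The span of $F$ and $S$ is indefinite, so its orthogonal complement is negative definite. It follows that $T=0$.

By exactness, $w=w_1+w_2$, where $w_i$ is the restriction of a class on $Z_i$. In particular, $w_i$ vanishes on the vanishing cycles of $Z_i$. The $r$-spin structure
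\[ \xi_1-w_1=\xi+w_2 \]
thus vanishes on every vanishing cycle of $W'$, and is fixed by its monodromy group.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The manifold $X$ is a blow-up of a sphere bundle over a surface. It has a K\"ahler form $\omega$ with $K\cdot[\omega]<0$, obtained by making the base large and the blow-ups small. Run the proof of Theorem~A for this $K$, with $\mathcal U$ replaced by its nonempty open subcone on which $K$ is negative. The fibrations associated with the pencils $f_i$ have
\[ 2e+3\sigma=K^2-F_i^2=2-2g+K^2+k\,K\cdot u_i , \]
which is less than $2-2g$ for large $k$.

Fix any $m$ with $1\leq m\leq F_i^2$. Capping off all but $m$ boundary components gives factorizations $W_i$ in $\Gamma_g^m$ with diffeomorphic total spaces. The moves in the theorem preserve the hypotheses of Lemma~\ref{multitwist}. So for odd $r$ they preserve the property that the monodromy group fixes an $r$-spin structure. For $i<j$ and $r=r_i$, the factorization $W_i$ has this property and $W_j$ does not. Since $F_i^2$ and $g$ tend to infinity with $k$, both assertions follow.
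\end{proof}

The same argument applies to the two holomorphic pencils of Remark~\ref{example}, since there $K^2+K\cdot F=6-30<0$.

We turn to Theorem~D. In its setting, the characteristic numbers force any two vanishing cycles to have even intersection number.

\begin{lemma}\label{lagrangian}
Let $Z\to S^2$ be a relatively minimal Lefschetz fibration of genus $2h\geq 4$, with $e=8-4h$ and $\sigma=-4$. There is a diffeomorphism $Z\cong\Sigma_h\x S^2\,\#\,4\CPb$ under which
\[ F=2Q+P-E_1-\cdots-E_4,\qquad\text{where}\quad Q=[\Sigma_h\x\mathrm{pt}],\quad P=[\mathrm{pt}\x S^2]. \]
The $E_i$ are represented by disjoint sections. The vanishing cycles span a Lagrangian subspace $\Lambda$ of $H_1(\Sigma_{2h};\Z/2)$.
\end{lemma}

\begin{proof}
We have $2e+3\sigma=4-8h<2-4h$. By Theorem~\ref{ruled} and the values of $e$ and $\sigma$, the manifold $Z$ is $\Sigma_h\x S^2\,\#\,4\CPb$. Its symplectic canonical class is unique up to diffeomorphism \cite{LL2}, so we may assume that $K=-2Q+(2h-2)P+\sum E_i$. Write $F=dQ+aP-\sum m_iE_i$.

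Choose an almost complex structure $J$ for which the fibration is holomorphic, tamed by a Gompf--Thurston form \cite{GS}. No fiber has a component of geometric genus zero, so every nonconstant $J$-holomorphic sphere meets $F$ positively. Applying Theorem~\ref{spheres}(a) to $E_i$ and $P-E_i$ gives $1\leq m_i\leq d-1$. From $F^2=0$ we get $2ad=\sum m_i^2$, and adjunction becomes
\[ 4h-2=K\cdot F=d(2h-2)+\sum_{i=1}^4\frac{m_i(d-m_i)}{d}\ \geq\ d(2h-2)+\frac{4(d-1)}{d}. \]
This forces $d=2$, and then $m_i=1$ and $a=1$. As $F\cdot E_i=1$, the $J$-holomorphic representative of $E_i$ is a single sphere of degree one over the base, that is, a section. These sections are disjoint by positivity of intersections.

Since there is a section, $H_1(Z;\Z/2)=H_1(\Sigma_{2h};\Z/2)/\Lambda$. So the annihilator of $\Lambda$ has dimension $2h$, and it consists of the classes pulled back from $\Sigma_h$. The fiber maps to $\Sigma_h$ with degree $d=2$, so all cup products of these classes vanish modulo $2$. The annihilator is therefore Lagrangian, and so is $\Lambda$.
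\end{proof}

Define the \emph{code} of a factorization $t_{c_1}\cdots t_{c_\ell}$ to be the space of relations
\[ \Big\{x\in(\Z/2)^\ell \ :\ \sum x_i[c_i]=0\ \text{ in } H_1(\Sigma;\Z/2)\Big\}. \]
For general factorizations, even a Hurwitz move can change it substantially. Here it is much more stable.

\begin{lemma}\label{code}
For the fibrations of Lemma~\ref{lagrangian}, the code, up to permutation of coordinates, is unchanged by Hurwitz moves, global conjugations and partial conjugations by powers of Dehn twists.
\end{lemma}

\begin{proof}
All these moves preserve the hypotheses of Lemma~\ref{lagrangian}. We compute in $H_1(\Sigma;\Z/2)$. Since $c_i\cdot c_j=0$ for all $i$ and $j$, a Hurwitz move only exchanges two of the classes. A global conjugation applies one linear automorphism to all of them.

Even powers of Dehn twists act trivially. A partial conjugation by an odd power of $t_\alpha$ replaces $c_i$ with $c_i+(c_i\cdot\alpha)\alpha$ for $i\leq s$. By Lemma~\ref{lagrangian}, the new classes are again pairwise orthogonal. Hence
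\[ (c_i\cdot\alpha)(c_j\cdot\alpha)=0\qquad\text{whenever } i\leq s<j . \]
So $\alpha$ is orthogonal to all of $c_1,\ldots,c_s$, or to all of $c_{s+1},\ldots,c_\ell$. In the first case no class changes. In the second, the new classes are the images of the old ones under $t_\alpha$. In both cases the code is the same.
\end{proof}

\begin{proof}[Proof of Theorem~D]
By work of Matsumoto, Cadavid and Korkmaz \cite{Matsumoto,Cadavid,Korkmaz}, the involution $\eta$ of $\Sigma_{2h}$ with two fixed points is a product $W$ of $2h+2$ positive Dehn twists along essential curves $b_1,\ldots,b_{2h+2}$. The factorization $W\cdot W=1$ has total space $\Sigma_h\x S^2\,\#\,4\CPb$. Like Lee and Serv\'an \cite{LS}, we conjugate one copy of $W$ by a mapping class that commutes with $\eta$. Theirs lie in the Torelli group, whereas ours act nontrivially on homology.

The involution $\eta$ exchanges two complementary copies of $\Sigma_h^1$. On $H_1(\Sigma_{2h};\Z/2)$, the image of $1+\eta$ therefore has dimension $2h$. It lies in the span $\Lambda$ of the $b_i$, because $\eta$ is a product of twists along these curves. By Lemma~\ref{lagrangian},
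\[ \Lambda=\{x+\eta x \ :\ x\in H_1(\Sigma_h^1;\Z/2)\}. \]
For $\chi\in\Gamma_h^1$, the mapping class $\phi=\chi\,\eta\chi\eta^{-1}$ commutes with $\eta$, and it sends $x+\eta x$ to $\chi x+\eta\chi x$. Thus the restrictions $\phi|_\Lambda$ run through a copy of $\Sp(2h,\Z/2)$.

Let $W^\phi\cdot W$ be the corresponding partial conjugate. By Lemma~\ref{lagrangian}, it is a fibration on $\Sigma_h\x S^2\,\#\,4\CPb$ with fiber class $2Q+P-\sum E_i$. Blowing down the sections $E_i$ gives a pencil on a ruled surface with $b_1=2h$, $b_2=2$ and even intersection form, that is, on $\Sigma_h\x S^2$.

The code of $W^\phi\cdot W$ consists of the pairs $(x,y)$ with $\phi(\sum x_ib_i)=\sum y_ib_i$. Since the $b_i$ span $\Lambda$, the code determines $\phi|_\Lambda$. So the number of distinct codes is
\[ |\Sp(2h,\Z/2)|=2^{h^2}\prod_{i=1}^h(4^i-1)\ \geq\ 2^{2h^2}. \]
They have length $4h+4$, so Lemma~\ref{code} gives at least $2^{2h^2}/(4h+4)!$ equivalence classes.

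To get two classes for every $h\geq 2$, note that $\Sp(2h,\Z/2)$ acts transitively on the $4^h-1>2h+2$ nonzero vectors of $\Lambda$. So some $\phi$ moves one of the classes $b_i$ off the set of all of them. Then $W^\phi\cdot W$ has more distinct vanishing classes modulo $2$ than $W\cdot W$, and the code detects this number.
\end{proof}

\begin{remark}
Each fibration in Theorem~D comes from $W\cdot W$ by a single partial conjugation. So partial conjugations by Dehn twists generate a much finer equivalence relation than general ones; compare \cite[Remark~4.2]{Baykur1}.
\end{remark}

\begin{remark}
We have not settled Auroux's question for partial conjugations by arbitrary mapping classes. The proof of Lemma~\ref{multitwist} applies to any $\phi$ for which $\xi\circ\phi^{-1}-\xi$ lifts to a $\psi$-invariant integral class. This is automatic when $H_1$ of the mapping torus of $\psi$ has no torsion at the primes dividing $r$, but we cannot control that torsion. We also do not know whether Theorem~C extends to blow-ups of all symplectic $4$-manifolds. Finally, Proposition~\ref{sharp} is about surgery equivalence only. Theorem~D shows that fibered surgeries can give a strictly finer relation, and for that relation we do not know how many classes of pencils of a given genus there are on $\CP$ or $\K$.
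\end{remark}

\end{document}
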